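# When the warm brane-antibrane universe ends in a Big Rip

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that warm inflation in a brane-antibrane system turns phantom and ends in a Big Rip when the branes meet. We determine when this happens, using the full nonlinear homogeneous equations for the tachyon, the separation, radiation and gravity. The Einstein metric never rips, but the metric on the brane can. For constant friction rates $\Upsilon_T$ on the tachyon and $\Upsilon_l$ on the separation, an annihilating pair ends in a Big Rip if and only if $\Upsilon_T<\min(\beta,\Upsilon_l)$, where $\beta$ is the asymptotic logarithmic slope of the tachyon potential. The rip then occurs for an open set of initial data, without ghosts, and the scale factor diverges logarithmically. If $\Upsilon_l\le\Upsilon_T<\beta$, which includes the cold system, the tachyon cannot condense at bounded separation unless the branes coincide exactly. For rates proportional to the $c$-th power of the temperature, the boundary between these behaviours is $c=2$. A slow-roll estimate shows that the rip is compatible with $n_s\simeq0.966$ at $N=50$ and requires weak dissipation at horizon crossing.

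## I. Introduction

A model of inflation has to explain how the accelerated era ends. In warm inflation, friction turns vacuum energy into radiation throughout that era [1]. Bastero-Gil, Berera and Rosa realized this mechanism in a D3/$\overline{\rm D3}$ system [2]. Other authors applied it to the tachyon [3], to Dirac-Born-Infeld (DBI) inflation [4] and to warped throats [5]. These works deal mainly with the slow-roll stage.

Setare, Sepehri and Kamali [6] considered the final stage. They proposed that the universe passes from a non-phantom to a phantom phase and reaches a Big Rip, at $t_{\rm rip}=33$ Gyr, as the separation vanishes and the tachyon diverges. The scenario was later extended to BIonic systems [7]. However, the approximate solution of Ref. [6] does not establish it. In their Eq. (6) the time derivatives carry the sign of spatial gradients. Their Eq. (20) implies that $a^2$ is concave, so the scale factor $a$ cannot diverge in finite time.

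The underlying action is due to Garousi [8], who observed that a rolling tachyon generates an attractive potential for the separation. For coincident cold branes the system evolves into pressureless tachyon matter [9], and the open string metric degenerates [10]. Israël and Kiefer noted that the action has no rolling solution at constant nonzero separation [11]. In disformal gravity, Sakstein and Verner traced phantom behaviour to a vanishing lapse in the matter frame [12], and we borrow this idea. We know of no earlier classification of the late-time motion of the separated pair.

The question is therefore whether the ghost-free action produces a Big Rip from separated branes, and whether that outcome is stable. Call a solution *annihilating* if the tachyon diverges and the separation $l$ tends to zero without vanishing identically. We prove that such a solution ends in a Big Rip of the brane metric exactly when
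$$\Upsilon_T<\min(\beta,\Upsilon_l).$$
The first inequality lets the brane clock stop. The second is needed because condensation amplifies the oscillations of the separation, in spite of the attractive potential.

In Section II we derive this criterion, the form of the singularity and the extension to thermal friction, without a slow-roll approximation. In Section III we estimate the spectrum and compare it with data. Section IV contains a summary and the limits of the analysis.

## II. The warm universe in the D3/$\overline{\rm D3}$ system and its final state

We take the extra dimensions to be stabilized and set $2\pi\alpha'=1$. For a real tachyon $T$ and branes at $\pm l/2$ in one transverse direction, the action is [8]
$$S=-\int d^4x\,V(T)\sqrt Q\sqrt{-\det A},\qquad A_{ab}=g_{ab}+\frac{\partial_aT\partial_bT+\frac14\partial_al\,\partial_bl}{Q},\qquad Q=1+T^2l^2 . \tag{1}$$
We use the potential of Ref. [6], for which $\beta=\sqrt\pi$:
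$$V=\frac{V_0}{\cosh\beta T},\qquad b\equiv-\frac{V'}{V}=\beta\tanh\beta T . \tag{2}$$
Let $g_{ab}$ be a flat expanding FRW metric with Hubble rate $H$. The metric on the brane is
$$A_{ab}dx^adx^b=-\mu^2dt^2+a^2d\mathbf x^2,\qquad \mu^2=1-\frac{\dot T^2+\dot l^2/4}{Q}. \tag{3}$$
Its proper time is $\tau=\int\mu\,dt$ and its Hubble rate is $H_b=H/\mu$. A *Big Rip on the brane* means that $a$ and $H_b$ diverge at a finite time $\tau_{\rm rip}$.

Put $p=\dot T/Q$ and $q=\dot l/2Q$. The energy density and pressure obey
$$\rho=\frac{V\sqrt Q}{\mu},\qquad P=-\mu^2\rho,\qquad Q(p^2+q^2)+\mu^2=1 . \tag{4}$$
The momentum densities conjugate to $T$ and $l/2$ are $\rho p$ and $\rho q$. We damp them at rates $\Upsilon_T,\Upsilon_l\ge0$ and write $F_i=3H+\Upsilon_i$. The field equations are
$$\frac{d(\rho p)}{dt}+F_T\rho p=\rho\Big(b\mu^2-\frac{Tl^2}{Q}\Big),\qquad \frac{d(\rho q)}{dt}+F_l\rho q=-\frac{2\rho T^2l}{Q}. \tag{5}$$
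They imply $\dot\rho=-K\rho$ with $K=Q(F_Tp^2+F_lq^2)$. The dissipated energy goes into radiation:
$$\dot\rho_r+4H\rho_r=\rho Q(\Upsilon_Tp^2+\Upsilon_lq^2),\qquad 3M^2H^2=\rho+\rho_r , \tag{6}$$
where $M$ is the reduced Planck mass. Equal rates give the transfer $\Upsilon(\rho+P)$ of Ref. [4]. The transfer $\Gamma\dot T^2$ of Ref. [6] corresponds to $\Upsilon_l=0$ and $\Gamma=\rho\Upsilon_T/Q$.

Until stated otherwise, the rates are any bounded continuous functions along the solution. We write $\delta=\Upsilon_l-\Upsilon_T$ and $\delta_+=\max(\delta,0)$. The letters $C$ and $k$ denote positive constants that may depend on the solution.

**The Einstein metric.** Equation (6) gives $2M^2\dot H=-\rho(1-\mu^2)-\frac43\rho_r$. Hence
$$-2H^2\le\dot H\le-\tfrac32(1-\mu^2)H^2,\qquad \frac{H(0)}{1+2H(0)t}\le H\le H(0). \tag{7}$$
So $g_{ab}$ is never phantom and never rips, as the null energy condition requires. The lower bound shows that $a\to\infty$ as $t\to\infty$.

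**The two end states.** We study solutions with bounded $l$, since (1) ceases to apply when $l$ reaches the size of the compact space. These solutions exist for all $t\ge0$. Indeed $|\dot T|\le\sqrt Q\le1+C|T|$, while the momenta and $\rho_r$ are bounded by the initial total energy density. The density $\rho$ decreases to a limit $\rho_\infty$.

Suppose $\rho_\infty>0$. Then $H$ is bounded below, and $K\ge3H(1-\mu^2)$ gives $\int^\infty(1-\mu^2)dt<\infty$. By (4), $\mu<1/2$ whenever $|T|$ exceeds a fixed value, so the total time spent there is finite. Since $\ln(1+|T|)$ is Lipschitz in $t$, the tachyon is bounded.

The state then has bounded time derivative, so $\mu\to1$ and $p,q\to0$. The right sides of (5) are uniformly continuous and their integrals over intervals of any fixed length tend to zero. They therefore tend to zero themselves. This gives $Tl\to0$, then $b\to0$, and so $T\to0$. By (6), $\rho_r\to0$. The solution approaches de Sitter space with $\rho_\infty=V_0$.

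Suppose instead $\rho_\infty=0$. Then $V\le\rho$ forces $|T|\to\infty$, and we call the solution *condensing*. Here $H\to0$, because a positive limit $H_\infty$ would give $\dot H\to-2H_\infty^2$. By symmetry we take $T\to+\infty$.

**Variables for condensation.** Define an amplitude $\sigma\in(0,1]$ and a rapidity $\chi$ by
$$p=\sigma\tanh\chi,\qquad v\equiv V/\rho=\sigma/\cosh\chi .$$
We also use
$$U=1-\frac1Q,\qquad B=T\sigma,\qquad Z=Q\sigma^2,\qquad E=1-\sigma^2,\qquad \kappa=\delta+\frac{F_T}{\cosh^2\chi}. \tag{8}$$
The constraint in (4) gives
$$Z=1-Qq^2=B^2(T^{-2}+l^2)\le1,\qquad E=U+q^2,\qquad \mu=\frac{\sqrt Z}{\cosh\chi}. \tag{9}$$
Thus $Q\le\sigma^{-2}$ and $|l|\le1/B$. The quantity $E$ measures the transverse motion and vanishes for coincident branes.

From (5) we have $\dot p=(K-F_T)p+bQv^2-U/T$ and $\dot v=(K-bQp)v$, with $K=F_l-\kappa Z$. It follows that
$$\frac{\dot\sigma}{\sigma}=\kappa(1-Z)-\frac{U\tanh\chi}{B},\qquad \dot q=-\kappa Zq-\frac{2T^2l}{Q}, \tag{10}$$
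$$\dot\chi=bQ\sigma-F_T\tanh\chi-\frac UB, \tag{11}$$
$$\dot B=(Z-U)\tanh\chi+\kappa(1-Z)B . \tag{12}$$

The separation oscillates ever faster as $T$ grows. We control these oscillations with the virial functions $G_\alpha=\frac12lqQ^\alpha$. Using $\dot Q/Q=2Tl^2p+4T^2lq$, we obtain the exact identity
$$\dot G_\alpha=Q^\alpha\Big[(1+2\alpha U)(1-Z)-U-\kappa ZG_0+\alpha\frac lT\,UQpq\Big]. \tag{13}$$
With $W=1-Z+U$, Eq. (9) gives
$$E\le W\le2E,\qquad |G_0|=\frac{\sqrt{U(1-Z)}}{2T}\le\frac W{4T}. \tag{14}$$
Since $Q|pq|\le1/2$, the last two terms in the bracket of (13) are $O(1/T)$ for bounded $l$.

Steps 1 to 4 concern a condensing solution with $L\equiv\limsup|l|<\infty$.

**Step 1: a lower bound on $B$.** Suppose $B(t_n)\le\eta$ along a sequence $t_n\to\infty$, with $\eta L<1$. Choose $\eta'>\eta$ and $L'>L$ with $\eta'L'<1$. By (12), $|\dot B|\le1+CB$. Hence $B\le\eta'$ on $[t_n,t_n+h]$ for a fixed $h>0$.

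For large $n$, Eq. (9) gives $1-Z\ge k^2$ on this interval. There $l$ is monotone, and
$$|\dot l|=2\sqrt{Q(1-Z)}\ge2k\sqrt{1+T_n^2l^2},$$
where $T_n$ is the minimum of $T$ on the interval. As $|l|\le L'$, integration gives $h\le{\rm arsinh}(L'T_n)/(kT_n)\to0$. This contradiction proves
$$\liminf B\ge1/L , \tag{15}$$
where $1/0=\infty$. In particular $1/B$ and $\dot\sigma/\sigma$ are bounded at late times.

**Step 2: growth of the rapidity.** Put
$$\Phi_0=\frac{G_0}{2\sigma},\qquad \Phi_1=\tfrac23\sigma^{-1/4}G_{1/4}.$$
By (14) and (15), $|\Phi_0|\le1/4B$ is bounded and $|\Phi_1|\le B^{-3/4}T^{-1/4}\to0$. Equation (13) with $\alpha=0$ gives
$$Q\sigma+\dot\Phi_0=\frac12\Big(Q\sigma+\frac1{Q\sigma}\Big)+O(1/B)\ge1-\frac CB . \tag{16}$$
For $\alpha=1/4$ the bracket in (13) is at least $\frac12-\frac32Z-O(1/T)$. Differentiating $\sigma^{-1/4}$ adds another $O(1/T)$ to it. Using $1\le Q\le\sigma^{-2}$, we find at late times
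$$\dot\Phi_1\ge\sigma^{-1/4}Q^{1/4}\big(\tfrac29-Z\big)\ge\tfrac29\sigma^{-1/4}-Q\sigma . \tag{17}$$

Choose $\beta_0\ge0$ and $\beta_1>0$ with $\beta_0+\beta_1<\beta$. Eventually $b\ge\beta_0+\beta_1$. Also $1/B=\sigma^{-1/4}B^{-3/4}T^{-1/4}=o(\sigma^{-1/4})$. Combining (11), (16) and (17), we get at late times
$$\frac d{dt}\big(\chi+\beta_0\Phi_0+\beta_1\Phi_1\big)\ge\beta_0+\frac{\beta_1}{5}\sigma^{-1/4}-F_T\tanh\chi . \tag{18}$$

For $\beta_0=0$ the function being differentiated is $\chi+o(1)$. It increases at a definite rate whenever $\chi$ lies below a small positive constant. Hence $\liminf\chi>0$, so $p>0$ and $T$ increases at late times. Integrating (18) also shows that $\chi/t\to\infty$ if $\sigma\to0$. Finally, letting $\beta_0$ approach $\beta$ gives
$$\liminf\frac\chi t\ge\beta-\limsup\Upsilon_T . \tag{19}$$
If the right side is positive, $\mu\le1/\cosh\chi$ decays exponentially. Then $\tau$ converges, while $a$ and $H_b$ diverge by (7). We have proved:

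> **Result A.** If $\limsup\Upsilon_T<\beta$, every condensing solution with bounded separation ends in a Big Rip on the brane.

It remains to decide whether such solutions exist for separated branes.

**Step 3: the case $\sigma\to0$.** Take $\alpha=-\epsilon$ in (13), with $0<\epsilon<1/2$. Since $Q^{-\epsilon}Z\le\sigma^{2\epsilon}\to0$, we have
$$\dot G_{-\epsilon}\ge Q^{-1-\epsilon}-2\epsilon-o(1).$$
Now $G_{-\epsilon}\to0$, so Hölder's inequality gives $\limsup\int_t^{t+1}Q^{-1}dt'\le(2\epsilon)^{1/(1+\epsilon)}$. As $\epsilon$ is arbitrary, these integrals tend to zero. Equation (13) with $\alpha=0$ then gives $\int_t^{t+1}Z\,dt'\to0$. Since $\chi/t\to\infty$, Eq. (12) becomes
$$\dot B=-1+\kappa(1-Z)B+e(t),\qquad \int_t^{t+1}|e|\,dt'\to0 . \tag{20}$$

If $\delta_+$ is integrable, so is the positive part of $\kappa$. An integrating factor in (20) then shows that $B$ becomes negative. Hence $\sigma\to0$ is impossible in this case.

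If $\delta$ is a positive constant and $B$ is bounded, (20) reads $\dot B=\delta B-1+\tilde e$, with $\tilde e$ small in the same sense as $e$. Its only bounded solution is
$$B=\frac1\delta-\int_t^\infty e^{-\delta(t'-t)}\tilde e\,dt'\longrightarrow\frac1\delta .$$
Then $|l|\le1/B$ and (15) give $L=\delta$.

**Step 4: insufficient damping of the separation.** Let $\delta_+$ be integrable and $l\not\equiv0$. Assume, for a contradiction, that $\int^\infty\mu^2dt<\infty$. Equations (9) and (10) give
$$\dot E\ge-2(\delta_++F_T\mu^2)E+\frac{2Up}{T}. \tag{21}$$
At late times $p>0$ by Step 2. Also $E>0$, since $l=q=0$ at one instant would imply $l\equiv0$. The coefficient of $E$ in (21) is integrable and $E<1$. Therefore
$$E\to E_\infty>0,\qquad \int^\infty\frac{Up}{T}\,dt<\infty .$$

By Step 3, the limit $\sigma_\infty$ of $\sigma$ is positive. So $Q$ is bounded and $T\le Ct$. Moreover $p\ge p^2\ge\sigma_\infty^2/2-\mu^2$ at late times, which gives $\int^\infty U\,dt/T<\infty$.

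On the other hand, (13) says that $\dot G_0=W-2U+O(1/T)$. Together with (14), this gives
$$2\int_n^{n+1}U\,dt\ge E_\infty-o(1).$$
Since $T\le Ct$, the integral $\int^\infty U\,dt/T$ diverges at least as fast as a harmonic series. This contradiction shows that $\int^\infty\mu\,dt\ge\int^\infty\mu^2dt=\infty$.

> **Result B.** If $\delta_+$ is integrable, and in particular if $\Upsilon_l\le\Upsilon_T$, no solution with bounded $l\not\equiv0$ has a Big Rip. If also $\limsup\Upsilon_T<\beta$, then by Result A no such solution condenses.

For example, release a pair from rest with $T\ne0$ and $0<|l|\le\beta$. Then $\rho<V_0$, because $\cosh^2\beta T>1+\beta^2T^2$, so the de Sitter end state is excluded. For constant rates with $\Upsilon_l\le\Upsilon_T<\beta$, the separation must therefore become unbounded, however small it is initially.

**Step 5: sufficient damping of the separation.** In this step $l$ is not assumed bounded at the outset. Let $d(t)$ be a $C^1$ function with $0<d\le\delta$, and put
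$$\Lambda=-\ln\sigma+\tfrac12d\,G_0 .$$
Since $d\le\kappa\le F_l$, Eqs. (10), (13) and (14) give
$$\dot\Lambda\le-W\Big[\frac d2-\frac1B-\frac{dF_l+|\dot d|}{8T}\Big]. \tag{22}$$
Suppose that, from a time $t_1$ on,
$$T\ge F_l+|\dot d|/d,\qquad d\cdot B\ge8 . \tag{23}$$
Then $|\Lambda+\ln\sigma|\le E/4\le1/4$. Also $-\ln\sigma\ge E/2$. So for as long as (23) holds,
$$\Lambda\ge\frac E4,\qquad \dot\Lambda\le-\frac{d}{4}E,\qquad \sigma(t)\ge e^{-1/2}\sigma(t_1). \tag{24}$$

Now take constant rates with $\delta>0$, and set $d=\delta$. Assume that $T$ stays at or above a value $T_1$ after $t_1$, and that
$$T_1>F_l(t_1),\qquad \delta\,T_1\sigma(t_1)>14 . \tag{25}$$
The friction $F_l$ does not increase, and $14e^{-1/2}>8$. Hence (24) prevents (23) from ever failing. Consequently $|l|\le1/B$ is bounded, and the solution is global. It condenses, since $T\ge T_1>0$.

As $\sigma$ is bounded below, $\Lambda\le CE$, so $\Lambda$ and $E$ decay exponentially. Then $B\to\infty$ and $\Lambda/E\to1/2$, and (22) sharpens the decay to
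$$E\le e^{-(\delta-o(1))t},\qquad |l|\le e^{-(\delta/2-o(1))t}. \tag{26}$$

When $T>0$ and $\rho<V_0$, we may define $T_1>0$ by $V(T_1)=\rho(t_1)$. The bound $T\ge T_1$ is then automatic, because $V\le\rho$ and $\rho$ decreases. With this choice, (25) is an open condition on the state at $t_1$. Every coincident condensing solution eventually meets it, since it has $\sigma=1$ and $\rho\to0$. By continuous dependence on initial data, (26) holds on an open set containing all coincident condensing data.

Conversely, take any condensing solution with bounded $l$. By Step 2, $T$ eventually increases. If $B$ is unbounded, (25) holds at some late time with $T_1=T(t_1)$, and (26) follows. If $B$ is bounded, then $\sigma\to0$ and $L=\delta$ by Step 3.

When (26) holds, Eq. (11) reduces to
$$\dot\chi=b-(3H+\Upsilon_T)\tanh\chi+O(E). \tag{27}$$
For $\Upsilon_T\ge\beta$ this gives $\dot\chi\le2\beta e^{-2\chi}+O(E)$ at late times. Then $e^{2\chi}=O(t)$ and $\mu\ge kt^{-1/2}$, so $\tau$ diverges. Together with Results A and B, this proves the following.

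> **Result C.** For constant rates, the condensing solutions with bounded $l\not\equiv0$ behave as in the table. In particular, an annihilating solution ends in a Big Rip on the brane if and only if $\Upsilon_T<\min(\beta,\Upsilon_l)$. Under this condition the annihilating solutions include a nonempty open set of initial data.

| | $\Upsilon_l\le\Upsilon_T$ | $\Upsilon_l>\Upsilon_T$ |
|---|---|---|
| $\Upsilon_T<\beta$ | No such solutions exist | All end in a Big Rip |
| $\Upsilon_T\ge\beta$ | No Big Rip | No Big Rip, unless $L=\Upsilon_l-\Upsilon_T$ exactly |

**The form of the singularity.** Consider an annihilating solution that meets the criterion, and put $\lambda=\beta-\Upsilon_T$. By (19) and (26), the quantities $1-\tanh\chi$, $\dot T-1$, $\beta-b$, $K-F_T$ and $\dot Q/Q$ are exponentially small. Since $\dot\mu/\mu=K-b\dot T+\dot Q/2Q$, we obtain
$$\frac{\dot\mu}{\mu}\to-\lambda,\qquad \mu\simeq Ca^3e^{-\lambda t},\qquad \rho\simeq C'a^{-3}e^{-\Upsilon_Tt},\qquad s\equiv\tau_{\rm rip}-\tau\simeq\frac\mu\lambda . \tag{28}$$
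In this section $\simeq$ means that the ratio tends to one.

The source in (6) is exponentially small and $\ln a=o(t)$, so $a^4\rho_r$ converges. If $\Upsilon_T>0$, its limit is positive and radiation dominates. If $\Upsilon_T=0$, tachyon matter dominates. Thus $H\simeq\nu/t$ and $a\simeq Ct^\nu$, with $\nu=1/2$ and $\nu=2/3$ respectively. In terms of the remaining brane time $s$,
$$a\simeq C\Big(\ln\frac1s\Big)^{\nu},\qquad H_b\simeq\frac{\nu}{s\ln(1/s)},\qquad \frac{dH_b}{d\tau}\simeq\frac{\nu}{s^2\ln(1/s)},$$
$$T\simeq\frac{\ln(1/s)}{\lambda},\qquad |l|\le s^{\delta/2\lambda-o(1)} . \tag{29}$$
The scale factor, the Hubble rate, its derivative and the tachyon all diverge at the moment the branes merge.

The effective equation of state on the brane is $w_b=-1-\frac23H_b^{-2}\,dH_b/d\tau$. By (29) it tends to $-\infty$. For a pair released from rest in a radiation bath, $\mu=1$ and $\dot\mu=0$ initially, so
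$$w_b=-1+\frac{4\rho_r}{3(\rho+\rho_r)}>-1 .$$
Hence, for any initial $T\ne0$ and sufficiently small initial separation, the brane universe crosses the phantom divide and rips. This is the sequence proposed in Ref. [6], with a logarithmic law in place of their power law.

The remaining time has a simple bound for coincident branes. Suppose $T>0$, $\chi\ge0$ and $\lambda_1\equiv b-F_T>0$ at some instant. Then $\dot\chi\ge\lambda_1$ from that instant on, so
$$\tau_{\rm rip}-\tau\le\int_0^\infty\frac{dt}{\cosh\lambda_1t}=\frac{\pi}{2\lambda_1}. \tag{30}$$

**Temperature-dependent friction.** Now let $\Upsilon_i=C_i\rho_r^{c/4}$, with $C_l>C_T>0$, $c>0$ and $\rho_r(0)>0$. These rates are bounded. They tend to zero on every condensing solution with bounded $l$, so Result A applies.

Let $c>2$. On such a solution $\mu\to0$, so (7) gives $H=O(1/t)$. Then $\delta=O(t^{-c/2})$ is integrable, and Result B forces $l\equiv0$.

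Let $c<2$, and write $\Omega=\rho_r/(\rho+\rho_r)$. Equation (6) gives
$$\frac d{dt}\ln\frac{\rho_r}{\rho}\ge-4H+\frac{(1-\mu^2)\Upsilon_T}{\Omega}\ge-4H+(1-\mu^2)\,C_T(3M^2H^2)^{c/4}.$$
So $\Omega$ increases while $H$ is small and $\mu^2\le1/2$. If this holds from $t_1$ on, (7) yields
$$\delta(t)\ge d(t)\equiv\delta_1\big[1+2H_1(t-t_1)\big]^{-c/2}, \tag{31}$$
where the subscript 1 denotes the value at $t_1$.

On a coincident condensing solution $\dot T\to1$ and $\mu\to0$. Thus $\delta\ge kH^{c/2}$ eventually, and both $\delta T$ and $\delta/H$ diverge. At a late time $t_1$ this solution has $T_1$ large, $H_1$ small, and
$$\sigma_1>0.9,\qquad \chi_1>1,\qquad \delta_1\min\Big(T_1,\frac1{6H_1}\Big)>16 .$$
These conditions are open, so they also hold for nearby solutions.

For such a solution, as long as $\sigma\ge1/2$ and $\chi\ge1$, we have $\mu^2<1/2$, $\dot T\ge1/3$ and $\dot\chi\ge b/2-F_T-2/T>0$. Equation (31) gives $d\cdot T\ge16$, so (23) holds. Then (24) gives $\sigma\ge0.9e^{-1/2}>1/2$. Both bounds therefore persist, and $|l|\le2/T\to0$.

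> **Result D.** For these thermal rates, an open set of initial data annihilates and ends in a Big Rip if $0<c<2$. If $c>2$, the tachyon cannot condense at bounded separation unless the branches coincide exactly.

The commonly used linear and cubic laws [13] thus lie on opposite sides of the threshold.

## III. The signature of the Big Rip condition in observational data

This section is a leading-order slow-roll estimate, and the results above do not depend on it. We take constant rates and the background $l=0$. For $\dot T^2\ll1$, the field defined by $d\phi=\sqrt V\,dT$ is canonical, and
$$\dot T=\frac b{F_T},\qquad 3M^2H^2=V,\qquad 4H\rho_r=\Upsilon_T\dot\phi^2 .$$
For temperature-independent friction and thermalized fluctuations at temperature $\Theta>H$, Graham and Moss give the approximation (Eq. (77) of Ref. [14])
$$\Delta_{\mathcal R}^2=\frac{H^{5/2}F_T^{1/2}\,\Theta}{4\pi^{3/2}\dot\phi^2}.$$
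With $\Theta\propto\rho_r^{1/4}$, this becomes $\Delta_{\mathcal R}^2\propto H^{3/4}F_T^2b^{-3/2}$. Let $r=\Upsilon_T/3H$ be the dissipation ratio. Using $d/d\ln a=(b/HF_T)\,d/dT$, we find
$$1-n_s=\frac1{HF_T}\Big[\Big(\frac38+\frac1{1+r}\Big)b^2+\frac32(\beta^2-b^2)\Big]. \tag{32}$$

The bracket is at least $\big(\frac38+\frac1{1+r}\big)\beta^2$. An annihilating pair rips only if $\beta>3Hr$, which implies
$$1-n_s>\frac{3r^2(11+3r)}{8(1+r)^2}. \tag{33}$$
The Planck value $n_s=0.9649\pm0.0042$ [15] then gives $r<0.12$ at two standard deviations. In this model, a brane universe that rips must have been weakly dissipative at horizon crossing.

For $r\ll1$, put $X=V_0/\beta^2M^2$. For large $X$, the number of e-folds before the end of inflation satisfies
$$N+\tfrac12=X\int_{\beta T}^\infty\frac{dx}{\sinh x}\equiv Xz,\qquad \tanh z=\frac1{\cosh\beta T}.$$
With the vacuum tensor spectrum $2H^2/\pi^2M^2$, the tilt and the tensor-scalar ratio $R$ are
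$$1-n_s=\frac{z\coth z}{N+\frac12}\Big(\frac32-\frac1{8\cosh^2z}\Big),\qquad R=\frac{16\,z}{\sqrt{3\pi}\,(N+\frac12)\sinh2z}\,\frac H\Theta . \tag{34}$$
For $N=50$ and $z=0.8$ we obtain $n_s\approx0.966$ and $R\approx0.035\,H/\Theta$. These values agree with Planck and with the BICEP/Keck limit $R<0.036$ [16]. They require $H\approx3.7\beta$, so the model shares the known difficulty of tachyon inflation that $H$ exceeds the string scale [17].

## IV. Summary and Discussion

We have classified the late-time behaviour of the warm D3/$\overline{\rm D3}$ universe at bounded separation. The phantom crossing and Big Rip proposed in Ref. [6] cannot occur in the Einstein metric. They do occur in the metric on the brane. For an annihilating pair with constant friction, the rip happens exactly when $\Upsilon_T<\min(\beta,\Upsilon_l)$, and it attracts an open set of initial data. A bounded friction rate acting on the tachyon alone never suffices. Without friction, a separated pair cannot annihilate at all within this action. For thermal friction with $C_l>C_T>0$, the threshold is $c=2$.

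Only modes on the annihilating pair experience the singularity. For constant $\Upsilon_T>0$, observers coupled to the Einstein metric see a radiation era. The final approach to the rip lasts a brane time of order $1/(\beta-\Upsilon_T)$ or less, so the model gives no support to a rip of our universe at 33 Gyr.

The proofs concern homogeneous solutions of (1) with a real tachyon, one transverse direction and phenomenological friction. The action itself may not reproduce string theory at finite separation [11]. We have not settled the marginal exponent $c=2$, nor whether solutions with $L=\Upsilon_l-\Upsilon_T$ exist. Neither question affects the criterion for annihilating pairs.
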